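\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{define}[thm]{Definition}
\newtheorem{conjecture}[thm]{Conjecture}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\Ind{{\mathbf 1}}
\def\eps{\varepsilon}
\def\wt{\operatorname{wt}}

\begin{document}

\title{Almost all time-invariant convolutional codes meet the sphere-covering bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost all linear codes have covering radius asymptotic to the sphere-covering bound. The proofs add fully random generators to pass from covering most of the space to covering all of it, and this step is unavailable in small algebraic families of codes. We prove that, over every finite field and for every fixed number of inputs and outputs, almost every time-invariant convolutional code meets the sphere-covering bound asymptotically. It follows that the bound is also met by double circulant codes and by codes in the Wozencraft ensemble. The main ingredient is a Kakeya-type count of badly covered cosets over $\F_q[x]/(x^n)$, proved by an entropy argument. More generally, we bound the average distance to the code over every flat of syndromes.
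\end{abstract}

\section{Introduction}

The covering radius of a code $C\subseteq\F_q^N$ is the least $\rho$ such that every word is within Hamming distance $\rho$ of $C$. Let $H_q$ be the $q$-ary entropy function, restricted to $[0,1-1/q]$. Comparing volumes shows that a code of rate $\lambda$ has covering radius at least $H_q^{-1}(1-\lambda)N$. This is the \emph{sphere-covering bound}. Cohen~\cite{Coh} showed that linear codes meet it up to $o(N)$. Delsarte and Piret~\cite{DP} asked whether most linear codes do, and Blinovskii~\cite{Bli} proved that they do.

We study the same two questions for convolutional codes. Throughout, $q$ and $k,r\ge1$ are fixed, and
$$c=k+r,\qquad \delta=H_q^{-1}(r/c),\qquad R=\F_q[[x]],\qquad R_n=R/x^nR.$$
The weight $\wt$ of a vector of polynomials is its total number of non-zero coefficients.

\begin{define}[Time-invariant convolutional codes]
A matrix $A\in R^{r\times k}$ defines a systematic convolutional code with $k$ inputs and $c$ outputs. Its truncation after $n$ time steps is
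$$C_n(A)=\{(v,u)\in R_n^r\times R_n^k:\ v+Au=0\}.$$
This is a code of length $cn$ and rate $k/c$. We write $\rho_n(A)$ for its covering radius.
\end{define}

The sphere-covering bound says that $\rho_n(A)\ge\delta cn$. We show that it is almost always asymptotically exact.

\begin{thm}\label{thm:main}
If the coefficients of $A\in R^{r\times k}$ are independent and uniform in $\F_q$, then almost surely
$$\lim_{n\to\infty}\frac{\rho_n(A)}{cn}=\delta .$$
\end{thm}

Calderbank, Fishburn and Rabinovich~\cite{CFR} studied the covering radius of convolutional codes. If $k$ and $c$ may grow, or the code may vary with time, then one can meet the bound by imitating a good block code. For time-invariant codes with $k$ and $c$ fixed, we are not aware of an earlier proof that even one sequence of codes meets it.

The theorem also applies to two classical families of block codes. Given $P\in\F_q[x]$ of degree $n$ and a polynomial matrix $A$, let
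$$C(A,P)=\{(v,u)\in(\F_q[x]/P)^r\times(\F_q[x]/P)^k:\ v+Au=0\},$$
written in the basis $1,x,\dots,x^{n-1}$. For $P=x^n-1$ this is a quasi-cyclic code of index $c$, called double circulant when $k=r=1$. For $P$ irreducible and $k=r=1$ it belongs to the Wozencraft ensemble.

Both families contain codes on the Gilbert--Varshamov bound~\cite{Kas,Mas}, because pairwise independence is enough to control minimum distance. For covering, pairwise independence shows only that \emph{most} words are close to the code. Potukuchi and Zhang~\cite{PZ} obtained optimal covering codes from the Wozencraft ensemble by adjoining $O(\log n)$ fully random generators. This left open whether the ensemble itself contains such codes. We show that it does.

\begin{thm}\label{thm:block}
Let $\nu=\nu(n)$ satisfy $\nu\to\infty$ and $\nu=o(n)$. Let $A$ be a uniformly random $r\times k$ matrix of polynomials of degree less than $\nu$. With probability $1-o(1)$, the code $C(A,P)$ has covering radius $(\delta+o(1))cn$ for every $P$ of degree $n$. In particular there are double circulant codes and Wozencraft codes of every length $2n$ with covering radius $(H_q^{-1}(1/2)+o(1))\,2n$.
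\end{thm}

The step from most words to all words is a Kakeya problem. For $k=r=1$ the code $C_n(A)$ is a line in the plane $R_n^2$, and we need every translate of this line to meet a Hamming ball. Finite field Kakeya bounds have been used for such steps in lattice covering~\cite{ORW} and in linear hashing~\cite{DD}. Like the arguments of Cohen and Blinovskii, those proofs enlarge the lattice or kernel by fresh random vectors. We have no fresh randomness to add. Nor can we use only the size of the ball: there are subsets of $R_n^2$ of density $o(1)$ containing a line in every direction~\cite{DH}, so a set of density $1-o(1)$ can miss a line in every direction.

Our proof uses the fact that later inputs do not affect earlier outputs. For this reason it does not treat a \emph{uniformly} random double circulant or Wozencraft code, and we leave that case open. It also gives no useful rate of convergence.

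\begin{conjecture}
Let $P$ be irreducible of degree $n$, or let $P=x^n-1$. If $A$ is uniform modulo $P$, then $C(A,P)$ has covering radius $(\delta+o(1))cn$ with probability $1-o(1)$.
\end{conjecture}

\subsection{Covering bounds on flats}

The cosets of $C_n(A)$ are indexed by syndromes $y\in R_n^r$. Let
$$D_n(A,y)=\min\{\wt(v)+\wt(u):\ v+Au=y\text{ in }R_n^r\},$$
so that $\rho_n(A)=\max_yD_n(A,y)$. We interpolate between the average and the maximum of $D_n$.

\begin{define}[Flats]
A $d$-flat in $R_n^r$ is a set $y_0+MR_n^d$, where $M\in R_n^{r\times d}$ has rank $d$ modulo $x$. We put
$$\Delta_{n,d}(A)=\max_{F}\ \underset{y\in F}{\E}\left(\frac{D_n(A,y)}{cn}-\delta\right)_+,$$
where the maximum is over all $d$-flats $F$.
\end{define}

The only $r$-flat is the whole space, and the $0$-flats are points. Theorems~\ref{thm:main} and~\ref{thm:block} follow from the case $d=0$ of the next result.

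\begin{thm}[Covering bound on every flat]\label{thm:flats}
Let $A\in R^{r\times k}$ have independent uniform coefficients. For every $0\le d<r$, we have $\Delta_{n,d}(A)\to0$ almost surely as $n\to\infty$.
\end{thm}

\subsection{Proof overview}

Take $k=r=1$. A second moment estimate shows that, for a large constant $L$, only a sparse set $E\subseteq R_L$ of syndromes is badly covered by $C_L(A)$. We encode a long target $y$ greedily in blocks of length $L$, with an occasional random move. This works unless the residual syndrome often falls in $E$.

Call $(A,y)$ bad if that happens near time $n$. We prove that there are at most $q^{(1+\kappa)n}$ bad pairs, for any fixed $\kappa>0$. If there were more, a typical output $(v,u)$ of the encoder would be consistent with exponentially many slopes $A$. So many coefficients $A_i$ would remain undetermined. The coefficient $A_i$ and the input $u_j$ interact at time $i+j$ through the product $A_iu_j$. Two conditional independence relations, one exact and one valid on average, then force the residual at time $i+j$ to be nearly uniform. A uniform residual rarely lies in $E$, which is a contradiction.

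Thus a typical $A$ has at most $q^{2\kappa n}$ bad targets. One more average removes this loss. We randomize the first $\eps n$ coefficients of $y$, at a cost of $\eps n$ in weight, and take $\kappa$ small compared with $\eps$. For general $r$ the same argument passes from $d$-flats to $(d-1)$-flats.

Obtaining invariance from two independence relations and a commutator is the idea behind the high entropy method of Einsiedler and Katok~\cite{EK}. Averaging entropy over scales is in the spirit of Hochman and Shmerkin~\cite{HS}. We use no results from these papers, and the proof is self-contained.

\subsection{Organization}

Section~\ref{sec:prelim} collects facts about truncated power series and entropy, and proves a rigidity lemma. Section~\ref{sec:proof} proves Theorem~\ref{thm:flats} and deduces the other two theorems. The second moment estimate is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

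\subsection{Facts about truncated power series}

We identify $R_n$ with the polynomials of degree less than $n$. For a series $f$, or a vector or matrix of series, $f_i$ is the coefficient of $x^i$, $f_{<i}$ is the part of degree less than $i$, and $f_{\ge i}=f-f_{<i}$. Once a block length $L$ is fixed, we write
$$[f]_t=\sum_{l=0}^{L-1}f_{t+l}\,x^l$$
for the block starting at time $t$, regarded as having entries in $R_L$.

The quantity $\rho_n(A)$ depends only on $A_{<n}$ and is non-decreasing in $n$. It is also subadditive:
\begin{equation}\label{eq:subadd}
\rho_{n+m}(A)\le\rho_n(A)+\rho_m(A).
\end{equation}
To see this, first solve $v+Au=y$ modulo $x^n$ with polynomials of degree less than $n$. The remainder has the form $x^ny'$, and we then solve for $y'$ modulo $x^m$.

Our induction starts from the following standard kind of average-case estimate.

\begin{lem}[Covering on average]\label{lem:average}
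If $A$ has independent uniform coefficients, then $\E\,\Delta_{L,r}(A)\to0$ as $L\to\infty$.
\end{lem}

\subsection{Entropy of random matrices}

Entropy $H$ and mutual information $I$ are taken in base $q$. Fix $1\le d\le r$.

\begin{define}[Thin sets and spread]
A subset of $\F_q^{r\times k}$ is \emph{thin} if it is a translate of the set of matrices with all columns in $U$, for some subspace $U\subseteq\F_q^r$ of dimension $d-1$. The \emph{spread} of a random matrix $X\in\F_q^{r\times k}$ is
$$w(X)=1-\max_{T\text{ thin}}\P(X\in T).$$
\end{define}

The spread is a continuous concave function of the law of $X$. If $w(X)>0$, then the columns of the differences of elements in the support of $X$ span a space of dimension at least $d$.

A thin set has $q^{(d-1)k}$ elements, and the binary entropy of $w$ is at most $2\sqrt w$ bits. Conditioning on whether $X$ lies in a most likely thin set therefore gives
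\begin{equation}\label{eq:fano}
H(X)\le(d-1)k+(rk+2)\sqrt{w(X)}.
\end{equation}

\subsection{A rigidity lemma}

\begin{lem}\label{lem:rigid}
Let $\beta,\lambda,\tau>0$, and let $E\subseteq R_L^r$ have density at most $\beta$ in every $d$-flat. There is $\theta>0$ with the following property. Suppose that the random variables $a\in R_L^{r\times k}$, $b\in R_L^k$ and $\xi\in R_L^r$ satisfy:
\begin{enumerate}
\item[(i)] $b$ is independent of $(a,\xi)$, and takes each value in $R_L^k$ with probability at least $\lambda$;
\item[(ii)] $w(a\bmod x)\ge\tau$;
\item[(iii)] $I\big(a;(b,\xi-ab)\big)\le\theta$.
\end{enumerate}
Then $\P(\xi+g(a)\in E)\le2\beta$ for every function $g:R_L^{r\times k}\to R_L^r$.
\end{lem}

\begin{proof}
The laws that satisfy (i), (ii) and $\max_g\P(\xi+g(a)\in E)\ge2\beta$ form a compact set, and mutual information is continuous. So it suffices to prove $\P(\xi+g(a)\in E)\le\beta$ when the mutual information in (iii) is zero.

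In that case, by (i), for every $b_0\in R_L^k$ the law of $\xi-a'b_0$ given $a=a'$ is the same for all $a'$ in the support of $a$. Taking $b_0=0$ shows that $\xi$ is independent of $a$. Taking general $b_0$ then shows that the law of $\xi$ is invariant under translation by $(a'-a'')b_0$, for all $a',a''$ in the support.

By (ii), we can pick $d$ columns of such differences $a'-a''$ that are linearly independent modulo $x$. Let $M$ be the matrix they form. The law of $\xi$ is invariant under $MR_L^d$, so every translate of it is a mixture of uniform distributions on $d$-flats. Since $\xi$ is independent of $a$, we get $\P(\xi+g(a)\in E)\le\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:flats}}\label{sec:proof}

Let $1\le d\le r$, and assume that $\Delta_{L,d}(A)\to0$ in probability as $L\to\infty$. We will show that $\Delta_{N,d-1}(A)\to0$ almost surely. Lemma~\ref{lem:average} supplies the assumption for $d=r$, so the theorem follows by downward induction on $d$.

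Fix $\eps\in(0,1)$ and set
$$\kappa=\frac{\eps}{4},\qquad \sigma=\frac12\left(\frac{\kappa}{2(rk+2)}\right)^2,\qquad \beta=\tau=\frac{\sigma\eps}{10}.$$
None of these depends on $L$. Call $\bar A\in R_L^{r\times k}$ \emph{good} if the set
$$E=\{s\in R_L^r:\ D_L(\bar A,s)>(\delta+\eps)cL\}$$
has density at most $\beta$ in every $d$-flat. By Markov's inequality, $\bar A$ is good whenever $\Delta_{L,d}(\bar A)\le\eps\beta$. Hence $A_{<L}$ is good with probability tending to $1$ as $L\to\infty$. For now we fix $L$ and a good $\bar A$, and consider only matrices $A$ with $A_{<L}=\bar A$.

\subsection{A randomized encoder}

For each $s\in R_L^r$, fix $u^*(s)\in R_L^k$ minimizing $\wt(u)+\wt(s-\bar Au)$, with the product taken modulo $x^L$. Let $K(s,\cdot)$ be the distribution on $R_L^k$ which outputs $u^*(s)$ with probability $1-\eps$, and a uniformly random element otherwise. Every element has $K(s,\cdot)$-probability at least $\eps q^{-kL}$.

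Given $A$ and a target $y$, the encoder chooses $u$ one block at a time. For $J=0,1,\dots$, it computes the \emph{residual}
$$s_J=[\,y-Au_{<JL}\,]_{JL}$$
and draws $[u]_{JL}$ from $K(s_J,\cdot)$. It then puts $v=y-Au$ and outputs $e=(v,u)$. The first $m$ blocks of this process depend only on $A$ and $y$ modulo $x^{mL}$. Observe that
\begin{equation}\label{eq:local}
s_J=[v]_{JL}+\bar A\,[u]_{JL}\quad\text{in }R_L^r.
\end{equation}
So the residuals are functions of $e$ alone.

Define $\mu(v,u)=q^{-rL}K(v+\bar Au,u)$ on $R_L^r\times R_L^k$. This is a probability distribution, because $(v,u)\mapsto(v+\bar Au,u)$ is a bijection. If we run the encoder for $m$ blocks and put $n=mL$, then by \eqref{eq:local},
\begin{equation}\label{eq:law}
\P(e\mid A,y)=q^{rn}\,\mu^{\otimes m}(e)\,\Ind[\,v+Au=y\text{ in }R_n^r\,].
\end{equation}

Let $\theta$ be given by Lemma~\ref{lem:rigid} for $E$, $\beta$, $\tau$ and $\lambda=\eps^2q^{-2kL}$. Fix an integer $W$ with
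\begin{equation}\label{eq:W}
\frac{rkL}{\theta W}\le\frac{\sigma\eps}{10}.
\end{equation}

\begin{define}[Bad pairs]
Let $m\ge W$ and $n=mL$. A pair $(A,y)\in R_n^{r\times k}\times R_n^r$ with $A_{<L}=\bar A$ is \emph{$m$-bad} if the expected number of indices $J\in[m-W,m)$ with $s_J\in E$ is more than $\eps W$.
\end{define}

\subsection{Counting bad pairs}

\begin{prop}\label{prop:count}
For all large $m$, there are at most $q^{(r+(d-1)k+\kappa)n}$ pairs that are $m$-bad, where $n=mL$.
\end{prop}

\begin{proof}
Let $\cB$ be the set of $m$-bad pairs, and suppose that it is larger than this. Choose $(A,y)$ uniformly from $\cB$, and let $e$ be the output of the encoder after $m$ blocks. All probabilities in this proof refer to this experiment.

For $0\le i<n$, let $w_i\in[0,1]$ be the spread of the conditional law of $A_i$ given $(A_{<i},e)$. It is a function of $(A_{<i},e)$. Put
$$S=\frac1{nW}\sum_{i=L}^{n-WL}\ \sum_{J=m-W}^{m-1}\E\big[w_i\,\Ind[s_J\in E]\big].$$
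We prove two incompatible bounds for $S$.

\begin{claim}\label{cl:lower}
If $m$ is large, then $S\ge\sigma\eps/2$.
\end{claim}

\begin{proof}
For each value of $e$, let $\cA(e)=\{A:(A,v+Au)\in\cB\}$. By \eqref{eq:law}, conditionally on $e$ the matrix $A$ is uniform on $\cA(e)$, and
$$\P(e)=\frac{|\cA(e)|\,q^{rn}\mu^{\otimes m}(e)}{|\cB|}.$$
Call $e$ \emph{rich} if $|\cA(e)|\ge q^{((d-1)k+\kappa/2)n}$. Summing the last formula over the other values of $e$ shows that $e$ is rich with probability at least $1-q^{-\kappa n/2}$.

For rich $e$, the chain rule and \eqref{eq:fano} give
$$\big((d-1)k+\kappa/2\big)n\le\log_q|\cA(e)|\le(d-1)kn+(rk+2)\sum_{i<n}\E[\sqrt{w_i}\mid e].$$
By Cauchy--Schwarz, $\frac1n\sum_{i<n}\E[w_i\mid e]\ge2\sigma$. At most $(W+1)L$ indices lie outside $[L,n-WL]$, so for large $m$ and rich $e$,
$$\frac1n\sum_{i=L}^{n-WL}\E[w_i\mid e]\ge\sigma .$$

The quantity $\Phi=\frac1W\sum_{J=m-W}^{m-1}\Ind[s_J\in E]$ is a function of $e$ by \eqref{eq:local}. It lies in $[0,1]$, and $\E\Phi>\eps$ because every pair in $\cB$ is bad. Therefore $S\ge\sigma(\eps-q^{-\kappa n/2})$.
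\end{proof}

\begin{claim}\label{cl:upper}
For every $i$ with $L\le i\le n-WL$,
$$\frac1W\sum_{J=m-W}^{m-1}\E\big[w_i\,\Ind[s_J\in E]\big]\le\frac{2\sigma\eps}{5}.$$
\end{claim}

\begin{proof}
Fix $i$, and put $a=[A]_i$ and $z=v+A_{<i}u$. For $J\in[m-W,m)$ write $t=JL$ and $j=t-i$, so that $0\le j\le t-L$. Define
$$\cF_J=\text{the $\sigma$-algebra generated by }(A_{<i},\,u_{<j},\,z_{<t}),\qquad b_J=[u]_j,\qquad\zeta_J=[z]_t .$$
Each $\cF_J$ is contained in the $\sigma$-algebra generated by $(A_{<i},e)$. Also, $\cF_{J+1}$ is generated by $\cF_J$, $b_J$ and $\zeta_J$. The chain rule gives
\begin{equation}\label{eq:chain}
\sum_{J=m-W}^{m-1}I\big(a;(b_J,\zeta_J)\mid\cF_J\big)\le H(a)\le rkL .
\end{equation}

Now fix $J$, and let $y'=y-Au_{<j}$ and $\xi=[y']_t$. Since $y'=v+Au_{\ge j}$, we have
$$z=y'+A_{<i}u_{<j}-A_{\ge i}u_{\ge j}.$$
The middle term has degree less than $t$. The last term is divisible by $x^t$, and its block at time $t$ is $ab_J$. This has two consequences:
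\begin{equation}\label{eq:two}
\cF_J\text{ is generated by }(A_{<i},\,u_{<j},\,y'_{<t}),\qquad\text{and}\qquad\zeta_J=\xi-ab_J .
\end{equation}
In particular, $\cF_J$ is determined by $(A,y,u_{<j})$.

We next check that
\begin{equation}\label{eq:indep}
u_{<t}\text{ is independent of }(a,\xi)\text{ conditionally on }\cF_J .
\end{equation}
By \eqref{eq:law}, the probability of a given value of $u_{<t}$, conditionally on $(A,y)$, is a function of $u_{<t}$ and the corresponding $v_{<t}$. Moreover,
$$v\equiv y'-A_{<i}(u_{<t}-u_{<j})\pmod{x^t}.$$
So the conditional law of $u_{<t}$ given $(A,y,u_{<j})$ depends only on $(A_{<i},u_{<j},y'_{<t})$. That is, it is $\cF_J$-measurable. As $(a,\xi)$ is a function of $(A,y,u_{<j})$, this proves \eqref{eq:indep}.

The block $b_J$ is part of $u_{<t}$, and it meets at most two blocks of the encoder. So it takes each value with probability at least $(\eps q^{-kL})^2=\lambda$ given $(A,y,u_{<j})$, and hence also given $\cF_J$. Thus condition (i) of Lemma~\ref{lem:rigid} holds for $(a,b_J,\xi)$ on every atom of $\cF_J$. We split the atoms into three classes.

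\emph{Atoms on which the spread of $A_i$ is less than $\tau$.} By concavity of the spread, $\E[w_i\mid\cF_J]<\tau$ on these atoms. They contribute at most $\tau$ to $\E[w_i\Ind[s_J\in E]]$.

\emph{Other atoms on which the mutual information of $a$ and $(b_J,\zeta_J)$ exceeds $\theta$.} By Markov's inequality, these have total probability at most $I(a;(b_J,\zeta_J)\mid\cF_J)/\theta$.

\emph{The remaining atoms.} Here Lemma~\ref{lem:rigid} applies, by \eqref{eq:two} and because $a\bmod x=A_i$. We have
$$s_J=\xi-\big[A(u_{<t}-u_{<j})\big]_t ,$$
and the last term involves only $A_{<i+L}$ and $u_{<t}$. On a fixed atom, it is therefore a function of $a$ and $u_{<t}$. By \eqref{eq:indep}, conditioning on $u_{<t}$ does not change the law of $(a,\xi)$. The lemma then gives $\P(s_J\in E\mid\cF_J)\le2\beta$ on these atoms.

We add the three contributions and average over $J$. By \eqref{eq:chain} and \eqref{eq:W}, the result is at most
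$$\tau+2\beta+\frac{rkL}{\theta W}\le\frac{2\sigma\eps}{5}.\qedhere$$
\end{proof}

Claim~\ref{cl:upper} gives $S\le2\sigma\eps/5$, which contradicts Claim~\ref{cl:lower} for large $m$.
\end{proof}

\subsection{From few bad targets to all flats}

There are $q^{rk(n-L)}$ matrices modulo $x^n$ that extend $\bar A$. Since $k\ge1$,
$$r+(d-1)k-rk=r-k(r-d+1)\le d-1 .$$
By Proposition~\ref{prop:count}, the average number of $y$ for which $(A,y)$ is $m$-bad is thus at most $q^{rkL}q^{(d-1+\kappa)n}$. Markov's inequality and the Borel--Cantelli lemma show that almost every $A$ extending $\bar A$ satisfies
\begin{equation}\label{eq:few}
\big|\{y\in R_n^r:\ (A_{<n},y)\text{ is $m$-bad}\}\big|\le q^{(d-1+2\kappa)n}\qquad\text{for all large $m$, where }n=mL .
\end{equation}
Fix such an $A$.

Let $N$ be large, and let $y$ be uniform on a $(d-1)$-flat $F=y_0+MR_N^{d-1}$. Put $h=\lceil\eps N\rceil$ and $\tilde y=y+p$, where $p$ is an independent uniform vector of polynomials of degree less than $h$. Then
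\begin{equation}\label{eq:dither}
D_N(A,y)\le D_N(A,\tilde y)+rh .
\end{equation}

Suppose that $h\le n=mL\le N$. Modulo $x^n$, the vector $\tilde y$ is uniform on a coset of an additive group. Reduction modulo $x^h$ maps this group onto $R_h^r$, with a kernel containing $x^hMR_n^{d-1}$. Since $r\ge d$, the group has at least
$$q^{rh+(d-1)(n-h)}\ge q^{(d-1)n+h}$$
elements. By \eqref{eq:few},
\begin{equation}\label{eq:rare}
\P\big((A_{<n},\tilde y_{<n})\text{ is $m$-bad}\big)\le q^{2\kappa n-h}\le q^{-\eps N/2}.
\end{equation}

Run the encoder on $\tilde y$ for $\lfloor N/L\rfloor$ blocks, and set the remaining coefficients of $u$ to zero. The final incomplete block has weight at most $cL$. Call a complete block \emph{costly} if its residual lies in $E$ or if the encoder made a uniform choice there. A costly block has weight at most $cL$, and every other complete block has weight at most $(\delta+\eps)cL$.

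The expected number of uniform choices is at most $\eps N/L$. To count residuals in $E$, consider the disjoint windows $[m-W,m)$ with $W\mid m$ and $h\le mL\le N$. They contain all but at most $h/L+W$ of the complete blocks. By \eqref{eq:rare} and the definition of a bad pair, each window contains on average at most $(\eps+q^{-\eps N/2})W$ residuals in $E$.

So the expected number of costly blocks is at most $(3\eps+o(1))N/L$. Together with \eqref{eq:dither}, this gives
$$\underset{y\in F}{\E}\left(\frac{D_N(A,y)}{cN}-\delta\right)_+\le5\eps+o(1),$$
uniformly in $F$.

We have shown that $\limsup_N\Delta_{N,d-1}(A)\le5\eps$ for almost every $A$ such that $A_{<L}$ is good. The probability that $A_{<L}$ is good tends to $1$ as $L\to\infty$, so this bound holds almost surely. Letting $\eps\to0$ along a sequence completes the induction step, and the proof of Theorem~\ref{thm:flats}. \qed

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:block}}

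By the sphere-covering bound, $\Delta_{n,0}(A)=\rho_n(A)/(cn)-\delta$. So Theorem~\ref{thm:main} is the case $d=0$ of Theorem~\ref{thm:flats}.

For Theorem~\ref{thm:block}, note that $A$ is uniform modulo $x^\nu$. By Theorem~\ref{thm:main}, $\rho_\nu(A)\le(\delta+o(1))c\nu$ with probability $1-o(1)$. On this event, monotonicity and \eqref{eq:subadd} give
$$\rho_{n-\nu}(A)\le\lceil n/\nu\rceil\,\rho_\nu(A)\le(\delta+o(1))cn .$$

Let $y$ be a syndrome of $C(A,P)$, represented by polynomials of degree less than $n$. Choose $u$ of degree less than $n-\nu$ that attains $D_{n-\nu}(A,y_{<n-\nu})$. Then $Au$ has degree less than $n$, so no reduction modulo $P$ occurs. The pair $(y-Au,u)$ has syndrome $y$ and weight at most $\rho_{n-\nu}(A)+r\nu$. This proves the upper bound for every $P$ at once. The lower bound is the sphere-covering bound. \qed

\begin{thebibliography}{ORW22}

\bibitem[Bli87]{Bli} V.~M. Blinovskii. Lower asymptotic bound on the number of linear code words in a sphere of given radius in $\F_q^n$. \emph{Problems of Information Transmission} 23, 1987.

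\bibitem[CFR95]{CFR} A.~R. Calderbank, P.~C. Fishburn and A.~Rabinovich. Covering properties of convolutional codes and associated lattices. \emph{IEEE Trans. Inform. Theory} 41, 1995.

\bibitem[Coh83]{Coh} G.~Cohen. A nonconstructive upper bound on covering radius. \emph{IEEE Trans. Inform. Theory} 29, 1983.

\bibitem[DD22]{DD} M.~Dhar and Z.~Dvir. Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds. In \emph{FOCS}, 2022.

\bibitem[DH13]{DH} E.~P. Dummit and M.~Hablicsek. Kakeya sets over non-archimedean local rings. \emph{Mathematika} 59, 2013.

\bibitem[DP86]{DP} P.~Delsarte and P.~Piret. Do most binary linear codes achieve the Goblick bound on the covering radius? \emph{IEEE Trans. Inform. Theory} 32, 1986.

\bibitem[EK03]{EK} M.~Einsiedler and A.~Katok. Invariant measures on $G/\Gamma$ for split simple Lie groups $G$. \emph{Comm. Pure Appl. Math.} 56, 2003.

\bibitem[HS12]{HS} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175, 2012.

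\bibitem[Kas74]{Kas} T.~Kasami. A Gilbert--Varshamov bound for quasi-cyclic codes of rate $1/2$. \emph{IEEE Trans. Inform. Theory} 20, 1974.

\bibitem[Mas63]{Mas} J.~L. Massey. \emph{Threshold Decoding}. MIT Press, 1963.

\bibitem[ORW22]{ORW} O.~Ordentlich, O.~Regev and B.~Weiss. New bounds on the density of lattice coverings. \emph{J. Amer. Math. Soc.} 35, 2022.

\bibitem[PZ20]{PZ} A.~Potukuchi and Y.~Zhang. Improved efficiency for covering codes matching the sphere-covering bound. In \emph{ISIT}, 2020.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:average}}

Put $\ell=\lceil\sqrt L\rceil$ and $T=(r+1)\ell$, and take $L$ large enough that $T<L$. Let $B\subseteq\F_q^{c\ell}$ be the smallest Hamming ball about $0$ with at least $q^{r\ell}$ points. Its radius is $(\delta+o(1))c\ell$.

Choose $(v,u)\in R_L^r\times R_L^k$ at random, independently of $A$, as follows. The coefficients at the first $T$ time steps are independent and uniform. The remaining time steps are divided into intervals of length $\ell$, each filled with an independent uniform element of $B$. The last interval is truncated if necessary. Every outcome has weight at most $(\delta+o(1))cL$.

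Let $\pi_A$ be the law of $v+Au$ in $R_L^r$, and let $Z_A$ be the density of the set where $\pi_A$ vanishes. Then
$$\Delta_{L,r}(A)\le Z_A+o(1),\qquad Z_A\le\underset{s\in R_L^r}{\E}\big(q^{rL}\pi_A(s)-1\big)^2=q^{rL}\sum_s\pi_A(s)^2-1 .$$

Let $(v',u')$ be the difference of two independent samples. Let $\operatorname{ord}u'$ be the largest $t\le L$ such that $x^t$ divides $u'$. If $\operatorname{ord}u'=t$, then $Au'$ is uniform on $x^tR_L^r$ as $A$ varies. So $v'+Au'=0$ has probability $q^{-r(L-t)}$ if $x^t\mid v'$, and probability $0$ otherwise. Hence
$$\E_A\ q^{rL}\sum_s\pi_A(s)^2=\sum_{t=0}^Lq^{rt}\,\P\big(\operatorname{ord}u'=t,\ x^t\mid v'\big).$$

For $t<T$ the summand equals $\P(\operatorname{ord}u'=t)$, so these terms add up to at most $1$. For $t\ge T$, the two samples must agree at the first $T$ time steps and on $\lfloor(t-T)/\ell\rfloor$ complete intervals. The summand is then at most
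$$q^{rt}\,q^{-cT}\,q^{-r(t-T-\ell)}=q^{-kT+r\ell}\le q^{-\ell}.$$
Therefore $\E Z_A\le(L+1)q^{-\ell}$, which tends to $0$. \qed

\end{document}
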